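\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,longtable}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
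\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Fano manifolds with infinite automorphism groups]{Fano manifolds of coindex at most three with infinite automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which smooth Fano $n$-folds of index at least $n-2$ have infinite automorphism groups, and we describe the identity components of these groups. The case $n=3$ is a theorem of Cheltsov, Przyjalkowski and Shramov; we treat all $n\ge 4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The index of a smooth Fano variety $X$ is the largest integer dividing $K_X$ in the Picard group. The classification of Fano threefolds by Iskovskikh, Mori and Mukai continues in every dimension $n$ as the classification of Fano $n$-folds of index at least $n-2$, that is, of coindex at most three. For $n=3$ the condition on the index is empty, and the varieties with infinitely many automorphisms are known. Building on \cite{KPS}, Cheltsov, Przyjalkowski and Shramov sorted the $105$ families into three explicit lists.

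\begin{theorem}[{\cite[Theorem~1.2]{CPS}}]\label{thm:CPS}
In $53$ families of smooth Fano threefolds every member has an infinite automorphism group. In $10$ families this holds for some members but not for a general one. In the other $42$ families it holds for no member.
\end{theorem}

They also computed the identity components $\Aut^0(X)$, and noted that no comparable classification was available in dimension four. Here we remove the restriction on the dimension.

Consider Fano $n$-folds whose Picard group is generated by an ample class $H$. We write $\DD_d^n$ for the family with index $n-1$ and $H^n=d$, and $\MM_g^n$ for the family with index $n-2$ and $H^n=2g-2$. The number $g$ is called the genus. We write $\BB_{w_1,\ldots,w_r}$ for the group $\Ga^r\rtimes\Gm$ in which the torus acts with weights $w_1,\ldots,w_r$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth Fano variety of dimension $n\ge4$ and index at least $n-2$.
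\begin{itemize}
\item[(i)] The group $\Aut(X)$ is infinite if $X$ is $\PP^n$ or a quadric, if $X$ belongs to
$$
\DD_5^n,\qquad \MM_7^n\ (n\ge7),\qquad \MM_8^n\ (n\ge5),\qquad \MM_9^n\ (n\ge5),\qquad \MM_{10}^n,
$$
or if $X$ has Picard rank at least $2$ and is not listed in \textup{(iii)}.

\item[(ii)] A general member of $\MM_8^4$, $\MM_9^4$, $\MM_7^5$ or $\MM_7^6$ has a finite automorphism group. The non-trivial groups $\Aut^0(X)$ that occur in these families are exactly the following:
$$
\begin{array}{ll}
\MM_8^4: & \Gm;\\
\MM_9^4,\ \MM_7^5: & \Gm,\ \Ga,\ \PGL_2;\\
\MM_7^6: & \Gm,\ \Ga,\ \Gm^2,\ \Ga\times\Gm,\ \BB_7,\ \BB_{1,-1},\ \BB_{1,7},\\
& \PGL_2,\ \PGL_2\times\Gm,\ \SO_4.
\end{array}
$$

\item[(iii)] The group $\Aut(X)$ is finite in all other cases. These are the families $\DD_d^n$ with $d\le4$, the families $\MM_g^n$ with $g\le6$, the family $\MM_7^4$, double covers of $\PP^2\times\PP^2$ branched in bidegree $(2,2)$, and divisors of bidegree $(1,2)$ in $\PP^2\times\PP^3$.
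\end{itemize}
\end{theorem}

The groups in case (i) are listed in Appendix~\ref{sec:table}, and the proofs identify the varieties in case (ii). Fivefolds of genus $7$ turn out to behave like threefolds of genus $12$. There is a one-parameter family with $\Aut^0(X)\cong\Gm$, one variety with $\Aut^0(X)\cong\Ga$, and one analogue of the Mukai--Umemura threefold, with $\Aut^0(X)\cong\PGL_2$.

\begin{corollary}
Among the $35$ families of smooth Fano fourfolds of index greater than $1$, the automorphism group is always infinite in $21$ families and always finite in $12$. In the two families $\MM_8^4$ and $\MM_9^4$ both possibilities occur.
\end{corollary}

A K\"ahler--Einstein Fano manifold has a reductive automorphism group \cite{Ma}. Thus the varieties with $\Aut^0(X)\cong\Ga$ give the following.

\begin{corollary}
Each of the families $\MM_9^4$, $\MM_7^5$, $\MM_8^5$ contains a complex manifold without K\"ahler--Einstein metrics.
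\end{corollary}

Several parts of Theorem~\ref{thm:main} were known. We quote the results on weighted complete intersections \cite{PS}, genus $6$ \cite{DK}, genus $10$ \cite{PZ}, and $\DD_5^n$ \cite{PV}. For $g=7,8,9$, automorphisms of \emph{general} members were studied in \cite{PV,BFM,DM}. Torus actions on some fourfolds of genus $8$ are also known; see \cite[Theorem~7.6]{Tor}.

The closest work concerns genus $7$ and $n\ge6$. Continuing Kuznetsov's paper \cite{Ku}, Liu and Manivel \cite{LM} classified these varieties and studied their symmetries. For $n=6$ they use the computer-assisted classification of orbits in \cite{GEJ}. In particular, they found the two most symmetric sixfolds and the relation with the Igusa quartic. We give a computer-free treatment of $n=6$ which identifies the groups up to isomorphism. The main new cases are the complete classifications for $\MM_7^4$, $\MM_7^5$, $\MM_8^4$, $\MM_8^5$ and $\MM_9^4$. We do not study component groups.

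After the preliminaries in \S\ref{sec:prelim}, we deal in \S\ref{sec:easy} with higher Picard rank and with the quoted cases. Genus $8$ and genus $9$ occupy \S\ref{sec:8} and \S\ref{sec:9}. Genus $7$ is begun in \S\ref{sec:7}, and its two hardest cases are treated in \S\ref{sec:75} and \S\ref{sec:76}. Together these sections prove Theorem~\ref{thm:main}.

\smallskip
\textbf{Notation and conventions.}
The ground field $\Bbbk$ is algebraically closed of characteristic zero. The space $\PP(U)$ parameterizes lines in $U$, and $Q^n$ is a smooth $n$-dimensional quadric. The symbol $\UU_d\cdot L$ denotes a connected group whose unipotent radical has dimension $d$ and whose Levi subgroup is locally isomorphic to $L$. We use this coarser description only for $\MM_7^7$, $\MM_7^8$ and $\MM_7^9$.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma_7,\ldots,\Sigma_{10}$ be the spinor tenfold, $\Gr(2,6)$, the Lagrangian Grassmannian $\mathrm{LG}(3,6)$, and the adjoint fivefold of $\mathrm G_2$, in their minimal embeddings. The following classification is due to Kobayashi--Ochiai, Fujita, Mukai, Mella and Wi\'sniewski.

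\begin{theorem}[{see \cite{IP,Mu,Me,Wi,BKM}}]\label{thm:list}
Let $X$ be as in Theorem~\ref{thm:main}. If its Picard rank is $1$, then $X$ is $\PP^n$, $Q^n$, a member of $\DD_d^n$ with $d\le5$, or a member of $\MM_g^n$ with $2\le g\le10$. For $g\ge7$ it is a transverse linear section of $\Sigma_g$.

If its Picard rank is at least $2$, then $X$ is $\PP^2\times\PP^2$, $\PP^2\times Q^3$, $\PP^3\times\PP^3$, the product of $\PP^1$ and a Fano threefold of even index \textup{(}nine families\textup{)}, or one of the following:
\begin{itemize}
\item[(a)] a double cover of $\PP^2\times\PP^2$ branched in bidegree $(2,2)$;
\item[(b)] a divisor of bidegree $(1,2)$ in $\PP^2\times\PP^3$;
\item[(c)] a divisor of bidegree $(1,1)$ in $\PP^2\times Q^3$;
\item[(d)] an intersection of two divisors of bidegree $(1,1)$ in $\PP^3\times\PP^3$;
\item[(e)] the blow up of $Q^4$ along a conic whose plane is not in $Q^4$;
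\item[(f)] the blow up of $Q^4$ along a line;
\item[(g)] the full flag variety of $\SO_5$;
\item[(h)] $\PP_{Q^3}(\cO\oplus\cO(1))$;
\item[(i)] $\PP_{\PP^3}(\cO\oplus\cO(2))$;
\item[(j)] a divisor of bidegree $(1,1)$ in $\PP^3\times\PP^3$;
\item[(k)] the blow up of $\PP^5$ along a line.
\end{itemize}
\end{theorem}

For $g=7,8,9$, let $G$ be $\Spin_{10}$, $\SL_6$, $\mathrm{Sp}_6$, respectively. A subspace $K\subset H^0(\Sigma_g,\cO(1))$ of dimension $c\le\dim\Sigma_g-4$ cuts out a subscheme $X_K\subset\Sigma_g$. We call $K$ \emph{admissible} if $X_K$ is smooth of codimension $c$. Equivalently, no hyperplane from $K$ is tangent to $\Sigma_g$ at a point of $X_K$. Let $H_K$ be the identity component of the stabilizer of $K$ in the adjoint group of $G$.

\begin{lemma}[{cf. \cite[Proposition~4]{DM}}]\label{lem:stab}
If $K$ is admissible, then $\Aut^0(X_K)\cong H_K$.
\end{lemma}

\begin{proof}
Put $X=X_K$ and $N=\dim\Sigma_g$, and let $T$ be the tangent bundle of $\Sigma_g$. By Bott's theorem, $T(-1)$ and $T(-2)$ are acyclic. For $i\le c+1$, the bundle $T(-i)\cong\Omega^{N-1}(N-2-i)$ has no cohomology in degrees $\ge2$, by Akizuki--Nakano vanishing. The Koszul resolution now gives
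$$
H^0(X,T|_X)=\operatorname{Lie}G,\qquad H^0(X,T(-1)|_X)=0.
$$
Since $X$ spans $\PP(K^\perp)$, the first equality shows that $H_K\to\Aut^0(X)$ is an isogeny. A non-trivial element of its kernel has finite order, so it acts non-trivially on $T|_X$, while acting trivially on $T_X$. An eigenbundle with eigenvalue different from $1$ is then a direct summand of the normal bundle $\cO_X(1)^{\oplus c}$. This contradicts the second equality.
\end{proof}

\begin{lemma}\label{lem:points}
Let $\Gamma\subset\PP^m$, $m\le5$, be a finite set that spans $\PP^m$ and is cut out by quadrics. Suppose that a quadric through all but one of its points always contains $\Gamma$. Then a projective transformation fixing $\Gamma$ pointwise is trivial.
\end{lemma}

\begin{proof}
Such a transformation is diagonalizable, and $\Gamma$ lies in the union of its projectivized eigenspaces. If it is non-trivial, one of these, say $\Pi$, has dimension at most $2$. The non-empty set $\Gamma\cap\Pi$ consists of at most four points, no three of them collinear. Hence some quadric in $\Pi$ contains all but exactly one of them. The cone over it with vertex the span of the other eigenspaces contradicts the assumption.
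\end{proof}

\begin{lemma}\label{lem:jordan}
A self-adjoint operator on a non-degenerate quadratic space can have any Jordan form. The identity component of its centralizer in the orthogonal group is a product over the eigenvalues. An eigenvalue with one Jordan block contributes the trivial group. The other block sizes of total at most $4$ contribute as follows:
$$
\begin{array}{c|c|c|c|c|c}
(1,1)&(2,1),\ (3,1)&(1,1,1)&(2,2)&(2,1,1)&(1,1,1,1)\\ \hline
\Gm&\Ga&\PGL_2&\Ga\times\Gm&\BB_{1,-1}&\SO_4
\end{array}
$$
\end{lemma}

\begin{proof}
The space is an orthogonal sum of Jordan blocks, and each block carries a unique compatible form up to isomorphism \cite[Chapter~XI]{Ga}. For one eigenvalue with block sizes $m_i$, the centralizer has dimension $\sum_{i<j}\min(m_i,m_j)$. Its reductive part is $\prod_m\mathrm O_{r_m}$, where $r_m$ is the number of blocks of size $m$. This settles all cases but two. For $(2,2)$ the centralizer is $\mathrm O_2(\Bbbk[\epsilon]/\epsilon^2)$. For $(2,1,1)$ it is the stabilizer in $\mathrm O_4$ of an isotropic vector up to sign.
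\end{proof}

\section{Higher Picard rank and known cases}\label{sec:easy}

This section covers everything except $\MM_g^n$ with $g=7,8,9$.

The members of $\DD_d^n$ with $d\le4$ and of $\MM_g^n$ with $g\le5$ are smooth well formed weighted complete intersections. In dimension at least $3$, such a variety has a finite automorphism group unless it is $\PP^n$ or a quadric \cite{PS}. Finiteness for $\MM_6^n$ is proved in \cite[Proposition~3.21]{DK}. For $\DD_5^n$ with $n=4,5,6$, the groups $\Aut^0(X)$ are $\Ga^4\rtimes\GL_2$, $\Ga^4\rtimes\mathrm{GSp}_4$ and $\PGL_5$, respectively \cite{PV}. For $\MM_{10}^4$ they are $\Gm^2$, $\Ga\times\Gm$ and $\GL_2$ \cite{PZ}, and $\Aut^0(\Sigma_{10})=\mathrm G_2$.

By Blanchard's lemma, every contraction of $X$ is $\Aut^0(X)$-equivariant. In particular, $\Aut^0$ of a product is the product of the groups $\Aut^0$ of the factors. It is non-trivial for all products in Theorem~\ref{thm:list}.

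\begin{lemma}\label{lem:rank2}
The group $\Aut(X)$ is finite in cases \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:list}. In cases \textup{(c)--(k)} the group $\Aut^0(X)$ is the one given in Appendix~\ref{sec:table}.
\end{lemma}

\begin{proof}
In cases (a)--(d) the group $\Aut^0(X)$ acts on both factors of the product.

In case (a) it preserves the branch divisor, which spans the Segre space. This divisor is a smooth Fano threefold of family 2.6, whose automorphism group is finite by \cite{CPS}. Hence $\Aut^0(X)$ is trivial.

In case (b), write the equation as $\sum x_iq_i(y)=0$. Smoothness means that the three quadrics $q_i$ meet transversally in eight points. These points are fixed by $\Aut^0(X)$, and Lemma~\ref{lem:points} applies to them by the Cayley--Bacharach theorem. So the action on $\PP^3$ is trivial, and then so is the action on $\PP^2$.

In case (c), write the equation as $\sum x_il_i(y)=0$. Smoothness means that the linear forms $l_i$ span a non-degenerate three-dimensional space. Its connected stabilizer in $\SO_5$ is $\SO_3\times\SO_2$.

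In case (d), smoothness means that the determinant of the pencil of bilinear forms has four simple roots. The equations are then $\sum x_iy_i=\sum\lambda_ix_iy_i=0$ with distinct $\lambda_i$, and the group is $\Gm^3$.

In cases (e), (f), (k) we get the connected stabilizer of the center of the blow up. Cases (g) and (j) are flag varieties. In cases (h) and (i) we get the automorphism groups of the cone over $Q^3$ and of $\PP(1,1,1,1,2)$.
\end{proof}

\section{Linear sections of the Grassmannian}\label{sec:8}

Here $g=8$, so $K\subset\Lambda^2U^*$ with $\dim U=6$ and $c\le4$. A form $\omega$ defines a hyperplane tangent to $\Gr(2,U)$ exactly at the planes contained in $\ker\omega$. If $\omega\in K$ has rank $2$, these planes form a fourfold, which meets $X_K$. If $\omega$ has rank $4$, the differential of the Pfaffian at $\omega$ is the restriction of forms to $\ker\omega$. Thus $K\ne0$ is admissible if and only if $\Pf|_K$ defines a smooth cubic hypersurface $Y\subset\PP(K)$, which is empty for $c=1$.

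For $c=0$ and $c=1$ we get $\PGL_6$ and $\PSp_6$. Let $c\ge2$. The tautological skew matrix $M$ gives an exact sequence on $\PP(K)$,
$$
0\to U\otimes\cO(-1)\xrightarrow{M}U^*\otimes\cO\to E\to0,
$$
where $E$ is a vector bundle of rank $2$ on $Y$; see \cite{Be}. We have $H^0(E)=U^*$ and $H^0(E(-1))=0$. The matrix of quadrics $M^\sharp=\Pf(M)M^{-1}$ induces an isomorphism $\Lambda^2E\cong\cO_Y(2)$.

\begin{lemma}\label{lem:bundle}
Let $\Theta$ be the group of automorphisms of $E$ with determinant $1$. Then $H_K\cong(\Theta/\pm1)^0$.
\end{lemma}

\begin{proof}
The connected stabilizer of $K$ in $\SL(U)$ preserves the non-singular cubic form $\Pf|_K$, so it acts trivially on $K$. Every element of $\GL(U)$ fixing $K$ pointwise induces an element of $\Theta$. Conversely, an element of $\Theta$ acts on $U^*=H^0(E)$ preserving $M^\sharp|_Y$. No quadric contains $Y$, so it preserves $M^\sharp$, and hence $M$. Thus $\Theta$ is the pointwise stabilizer of $K$, and the scalars in it are $\pm1$.
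\end{proof}

For $c=2$ the set $Y$ consists of three points, so $H_K\cong\SL_2^3/\pm1$.

\begin{lemma}\label{lem:85}
For $X$ in $\MM_8^5$, the group $\Aut^0(X)$ is $\Gm$, $\PGL_2$ or $\Ga$. All three occur.
\end{lemma}

\begin{proof}
The bundle $E(-1)$ on the elliptic curve $Y$ has trivial determinant and no sections. By Atiyah's classification, there is a non-trivial line bundle $L$ of degree $0$ such that one of the following holds:
\begin{itemize}
\item $L^2\not\cong\cO$ and $E(-1)\cong L\oplus L^{-1}$;
\item $L^2\cong\cO$ and $E(-1)\cong L\oplus L$;
\item $L^2\cong\cO$ and $E(-1)$ is the non-split extension of $L$ by $L$.
\end{itemize}
The group $\Theta$ is $\Gm$, $\SL_2$ or $\{\pm1\}\times\Ga$, respectively. Conversely, every rank $2$ bundle on a smooth plane cubic with trivial determinant and no sections arises from a Pfaffian representation \cite[Proposition~5.1]{Be}.
\end{proof}

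\begin{lemma}\label{lem:84}
Let $c=4$. The group $\Aut(X_K)$ is infinite if and only if $K\subset U_1^*\otimes U_2^*$ for a decomposition $U=U_1\oplus U_2$ into three-dimensional spaces. In this case $\Aut^0(X_K)\cong\Gm$. Such admissible $K$ exist, and a general $K$ is not of this form.
\end{lemma}

\begin{proof}
By restriction to plane sections and the previous proof, every invertible subsheaf of $E(-1)$ has non-positive degree. If $\Theta$ is infinite, then $E$ has a traceless endomorphism $\xi\ne0$, whose determinant is constant.

Suppose that $\xi$ is nilpotent. Its kernel $L\subset E(-1)$ is invertible, and $\xi$ gives a non-zero section of $L^2$. Since $\deg L\le0$ and the cubic surface $Y$ has torsion free Picard group, $L$ is trivial. This contradicts $H^0(E(-1))=0$.

Hence $E(-1)=L\oplus L^{-1}$ with $L$ non-trivial of degree $0$. Then $H^0(L^{\pm2})=0$, so $\Theta\cong\Gm$. This torus acts on $U$ with weights $\pm1$ and fixes $K$. Since $K$ contains a non-degenerate form, the weight spaces give the required decomposition.

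Conversely, a determinantal representation of a smooth cubic surface gives an admissible $K\subset U_1^*\otimes U_2^*$, fixed by such a torus. These subspaces depend on at most $18+20$ parameters, while $\dim\Gr(4,15)=44$.
\end{proof}

\section{Linear sections of the Lagrangian Grassmannian}\label{sec:9}

Here $g=9$. We use the following facts from \cite[\S2]{IR}. For a three-dimensional space $U$, the space of linear forms is $\Bbbk\oplus\Sym^2U\oplus\Sym^2U^*\oplus\Bbbk$. The dual variety of $\Sigma_9$ is given by the invariant quartic
$$
f(u,B,C,v)=(uv-\tr BC)^2+4u\det C+4v\det B-4\tr\Lambda^2(BC).
$$
Its complement is the orbit of the point $\kappa=(1,0,0,1)$, whose connected stabilizer is $\SL(U)$. A singular point of the quartic defines a hyperplane tangent to $\Sigma_9$ along a set of dimension at least $2$.

For $c=0$ and $c=1$ we therefore get $\PSp_6$ and $\SL_3$. By the last fact and biduality, a pencil $K$ is admissible if and only if $f|_K$ has four distinct roots. Up to the action of $G$, it is then spanned by $\kappa$ and a vector $(a,B,C,-a)$.

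\begin{lemma}\label{lem:94}
For such an admissible pencil, the group $\Aut^0(X_K)$ is
\begin{itemize}
\item $\PGL_2$ if the operator $BC$ is scalar;
\item $\Gm$ if $BC$ is diagonalizable with exactly two distinct eigenvalues;
\item $\Ga$ if $BC$ has one eigenvalue and two Jordan blocks;
\item trivial otherwise.
\end{itemize}
All four cases occur.
\end{lemma}

\begin{proof}
The connected stabilizer of $K$ preserves $f|_K$, so it acts trivially on $K$. Thus $H_K$ is the connected stabilizer of $(B,C)$ in $\SL(U)$. If $B$ or $C$ is non-degenerate, then $BC$ is self-adjoint for the resulting form on $U$, and $H_K$ is its connected centralizer in $\SO_3$. Lemma~\ref{lem:jordan} gives the assertion in this case.

In general, $f|_K$ is the polynomial
$$
(t^2-a^2-\tr BC)^2+4(t+a)\det C+4(t-a)\det B-4\tr\Lambda^2(BC).
$$
If $\det B=\det C=0$, then $\tr\Lambda^2(BC)\ne0$, since this polynomial is not a square. Hence $U=\ker C\oplus\operatorname{im}B$, and $B$ and $C$ give non-degenerate forms on the plane $\operatorname{im}B$. So $H_K$ is the connected centralizer in $\SO_2$ of the restriction of $BC$ to this plane. This again gives the assertion.

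Finally, take $a=0$, $C=\mathrm{Id}$ and $B=\epsilon B_0$, where $B_0$ is any symmetric matrix. For $\epsilon=0$ the polynomial is $t^4+4t$, so the pencil is admissible for general $\epsilon$. Thus every Jordan type occurs. As finiteness of the stabilizer is an open condition, a general pencil has trivial $H_K$.
\end{proof}

\section{Linear sections of the spinor tenfold}\label{sec:7}

From now on $g=7$. In this section we collect standard facts on spinors (see \cite{Ku,LM,CR}) and treat all dimensions except $5$ and $6$.

Let $V$ be a quadratic space of dimension $10$, so that $G=\Spin(V)$ and $K$ lies in a half-spin representation $S$. There is an equivariant quadratic map $\gamma\colon S\to V$ with isotropic values, and $\gamma(s)\cdot s=0$ for Clifford multiplication. A spinor $s\ne0$ is \emph{pure} if $\gamma(s)=0$. Pure spinors form a tenfold $\Sigma\subset\PP(S)$ of degree $12$, projectively dual to $\Sigma_7$. A pure spinor defines a hyperplane tangent to $\Sigma_7$ along a $\PP^4$, namely the annihilator of the embedded tangent space to $\Sigma$. Hence for $c\le5$ the space $K$ is admissible if and only if $\PP(K)\cap\Sigma=\varnothing$. For $c=6$ it is admissible if and only if this intersection is transverse.

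The weights of $S$ are $\frac12(\pm\varepsilon_1\pm\dots\pm\varepsilon_5)$ with an even number of minus signs. Two weight vectors differing in two signs span a line in $\Sigma$. If they differ in four signs, their line meets $\Sigma$ in these two points only. The principal cocharacter $\rho=(4,3,2,1,0)$ acts on $S$ with weights $j=5,4,\ldots,-5$. These are simple for $|j|>2$. For $|j|\le2$ the weight space has a basis of weight vectors $s_j,s_j'$ with the following signs:
\begin{equation}\label{eq:pairs}
\begin{array}{r|c|c}
j&s_j&s_j'\\ \hline
2&{+}{-}{+}{+}{-}&{+}{+}{-}{-}{+}\\
1&{-}{+}{+}{+}{-}&{+}{-}{+}{-}{+}\\
0&{-}{+}{+}{-}{+}&{+}{-}{-}{+}{+}\\
-1&{-}{+}{-}{+}{+}&{+}{-}{-}{-}{-}\\
-2&{-}{-}{+}{+}{+}&{-}{+}{-}{-}{-}
\end{array}
\end{equation}

The homogeneous coordinate ring $\Bbbk[\Sigma]$ is Gorenstein with $h$-vector $(1,5,5,1)$. The successive terms of its equivariant minimal free resolution are generated by $\Bbbk$, $V$, the two half-spin representations, $V$, $\Bbbk$, in degrees $0,2,3,5,6,8$. Let $h\in G$ preserve an admissible $K$ with $c\le5$. The restriction of the resolution to $K$ has finite-dimensional homology. Taking graded traces, we obtain
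\begin{equation}\label{eq:trace}
1-vt^2+\sigma t^3-\sigma't^5+vt^6-t^8=\det(1-th\,|\,K^*)\cdot\chi_h(t).
\end{equation}
Here $v=\tr(h|V)$, the numbers $\sigma,\sigma'$ are the half-spin traces, and the polynomial $\chi_h$ is the alternating sum of the graded traces on the homology.

\begin{lemma}\label{lem:74}
Every member of $\MM_7^4$ has a finite automorphism group.
\end{lemma}

\begin{proof}
The set $\Gamma=\PP(K)\cap\Sigma$ consists of $12$ reduced points in $\PP^5$. The restriction of the resolution to $K$ is the minimal resolution of $\Bbbk[\Gamma]$. Thus $\Gamma$ spans $\PP(K)$, its ideal is generated by $V\hookrightarrow\Sym^2K^*$, and it is arithmetically Gorenstein with socle degree $3$. By \cite{DGO} it has the Cayley--Bacharach property for quadrics. By Lemma~\ref{lem:points}, the group $H_K$ acts trivially on $\PP(K)$. Hence it acts trivially on $\PP(V)$, so it is trivial.
\end{proof}

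\begin{lemma}\label{lem:7big}
For $c\le3$ the groups $H_K$ are as in Appendix~\ref{sec:table}.
\end{lemma}

\begin{proof}
For $c=1,2,3$ there are $1$, $2$, $4$ orbits of admissible subspaces \cite{Ku,LM}. For $c=1$ the stabilizer is classically $\UU_8\cdot(\Gm\times\Spin_7)$. For $c=2,3$ we take the stabilizers from \cite[\S3, \S4.1]{LM}, except for the non-open orbit with $c=2$. That orbit has dimension $27$, so its stabilizer has dimension $18$; the corresponding entry in the arXiv version of \cite{LM} appears to be misprinted.

In this case, by \cite[\S3]{LM}, the set $\gamma(K)$ spans an isotropic three-dimensional space $I$, and $K$ is a general plane in an eight-dimensional subspace of $S$ determined by $I$. The stabilizer of $I$ has a Levi subgroup locally isomorphic to $\GL(I)\times\SL(A_1)\times\SL(A_2)$, where $\dim A_i=2$. Up to twists, the eight-dimensional space is an extension of $I^*\otimes A_2$ by $A_1$. A general plane in $I^*\otimes A_2$ has stabilizer locally isomorphic to $\Gm\times\SL_2$ in $\GL(I)\times\SL(A_2)$. The unipotent radical has dimension $15$ and acts through the whole of $\Hom(I^*\otimes A_2,A_1)$. It is therefore transitive on the four-dimensional space of lifts of this plane. So $H_K=\UU_{11}\cdot(\Gm\times\SL_2^2)$.
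\end{proof}

\section{Fivefolds of genus 7}\label{sec:75}

Throughout this section $c=5$. Admissible subspaces form the complement $\Omega\subset\Gr(5,S)$ of the zero divisor of the Chow form of $\Sigma$. In particular, $\Omega$ is affine. We first find all torus actions.

\begin{lemma}\label{lem:torus}
Let a non-trivial torus $T\subset G$ preserve $K\in\Omega$. Then, up to conjugation, $T$ is the image of $\rho$ and
\begin{equation}\label{eq:family}
K=\langle s_j+c_js_j'\ :\ -2\le j\le2\rangle,\qquad c_j\in\Bbbk^\times.
\end{equation}
Conversely, all subspaces \eqref{eq:family} are admissible.
\end{lemma}

\begin{proof}
Let $e_i$ be the character of $T$ on $\Lambda^iK^*$. The Chow form is $G$-invariant and does not vanish at $K$, so $e_5=1$. The restricted resolution has only one homology group. It is an Artinian Gorenstein algebra with Hilbert function $(1,5,5,1)$. Comparing the coefficients of $t^8$ in \eqref{eq:trace}, we see that $T$ acts trivially on its socle. Its component of degree $2$ is thus dual to $K^*$, and has character $e_4$. So the right hand side of \eqref{eq:trace} is
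$$
(1-e_1t+e_2t^2-e_3t^3+e_4t^4-t^5)(1+e_1t+e_4t^2+t^3).
$$
The coefficients of $t^2$ and $t^6$ are opposite, and that of $t^4$ vanishes. These conditions read
$$
e_2-e_3=(e_1-e_4)(1+e_1+e_4),\qquad e_4(e_2-e_3)=(e_1-e_4)(1+e_3).
$$
Consequently,
$$
(e_1-e_4)\big(e_4(1+e_1+e_4)-1-e_3\big)=0.
$$
The second factor equals $44$ at the identity of $T$, so $e_1=e_4$. Hence $K$ is self-dual, with weights $0,\pm a,\pm b$.

The coefficient of $t^2$ now gives $V\oplus K\cong\Sym^2K$. So the weights of $V$ are
$$
0,\ 0,\ \pm2a,\ \pm2b,\ \pm(a+b),\ \pm(a-b).
$$
Those of $S$ are then $\pm a$, $\pm b$, $\pm2a\pm b$, $\pm a\pm2b$. One of them is zero, because $K\subset S$. Thus $T$ has rank $1$, and its cocharacter is conjugate to a multiple of $(2,1,1,0,0)$ or of $\rho$.

In the first case the zero weight space of $K$ has dimension $3$. That of $S$ has dimension $4$ and contains the weight vectors with signs ${+}{-}{-}{+}{+}$ and ${+}{-}{-}{-}{-}$. They span a line of $\Sigma$, which must meet $\PP(K)$. This is a contradiction.

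In the second case $K$ has the five distinct weights $-2,\ldots,2$. If $\PP(K)\cap\Sigma$ is non-empty, it contains a $T$-fixed point. So a subspace with these weights is admissible exactly when none of its five weight vectors is pure. In each row of \eqref{eq:pairs} the two entries differ in four signs, which gives \eqref{eq:family}.
\end{proof}

\begin{lemma}\label{lem:75}
The family $\MM_7^5$ contains exactly one variety with $\Aut^0(X)\cong\PGL_2$ and exactly one with $\Aut^0(X)\cong\Ga$. The subspaces with $H_K\cong\Gm$ form a one-dimensional family up to the action of $G$. All other members have finite automorphism groups.
\end{lemma}

\begin{proof}
Let $H_K$ be non-trivial, and let $G\cdot K_0$ be the closed orbit in the closure of $G\cdot K$ in $\Omega$. The stabilizer $G_0$ of $K_0$ is reductive. By Luna's slice theorem \cite{Lu}, the union of the orbits whose closures contain $K_0$ is isomorphic to $G\times^{G_0}\mathcal N$, where $\mathcal N$ is the null cone in the normal space to $G\cdot K_0$. In particular $G_0$ is infinite, so it has rank $1$ by Lemma~\ref{lem:torus}. If its identity component is a torus, then $H_K\cong\Gm$.

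Otherwise $G_0$ is locally isomorphic to $\SL_2$. Write $R_i$ for the space of binary forms of degree $i$. The weights of $\SL_2$ on $V$ are proportional to $0,0,\pm1,\ldots,\pm4$. Hence $V$ is $R_8\oplus R_0$ or $R_4\oplus R_3\oplus R_0$, and the latter is not orthogonal. Thus our subgroup is the principal one, which is unique up to conjugation. We get $S=R_{10}\oplus R_4$ and $K_0=R_4$.

This $K_0$ is indeed admissible. Otherwise its highest weight vector would be pure. But a regular unipotent element has only one fixed point on $\Sigma$, namely the highest weight line of $R_{10}$. So there is exactly one orbit with $H_K\cong\PGL_2$. At this point we have
\begin{align*}
\Hom(K_0,S/K_0)&=R_{14}\oplus R_{12}\oplus R_{10}\oplus R_8\oplus R_6,\\
\mathfrak{so}(V)/\mathfrak{sl}_2&=R_{14}\oplus R_{10}\oplus R_8\oplus R_6.
\end{align*}
The normal space is therefore $R_{12}$. The non-zero null forms with infinite stabilizer make up the single orbit of $x^{12}$, whose connected stabilizer is $\Ga$. This gives exactly one further orbit, with $H_K\cong\Ga$.

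It remains to count the subspaces \eqref{eq:family}. The five differences of the weights in \eqref{eq:pairs} span a lattice of rank $4$, so one parameter remains modulo the maximal torus. This torus is the centralizer of $\rho$, and it has finite index in the normalizer of $\rho(\Gm)$. The principal subgroups containing $\rho(\Gm)$ are conjugate under it. So all values of the parameter but one give $H_K\cong\Gm$, and each $G$-orbit accounts for finitely many values. As $\dim\Omega=55$ and $\dim G=45$, a general $H_K$ is trivial.
\end{proof}

\section{Sixfolds of genus 7}\label{sec:76}

Throughout this section $c=4$. For a cocharacter $\lambda$ of $G$, let $S_{\ge0}(\lambda)$ be the sum of its non-negative weight spaces.

The coroot $\lambda_0=(1,1,0,0,0)$ defines the parabolic subgroup $P$ stabilizing an isotropic plane $D\subset V$. Its Levi subgroup is locally $\GL(D)\times\SL(W)$ with $\dim W=4$. With $\delta=(\det D)^{1/2}$, the gradings by $\lambda_0$ are
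\begin{gather*}
V=D\oplus\Lambda^2W\oplus D^*,\qquad S=S_1\oplus S_0\oplus S_{-1},\\
S_1=W^*\otimes\delta,\qquad S_0=D\otimes W\otimes\delta^{-1}.
\end{gather*}
All non-zero elements of $S_1$ are pure. For $0\ne m\in S_0$ and $\varphi\in S_1$, the spinor $m+\varphi$ is pure if and only if $m=d\otimes w$ and $\varphi(w)=0$. In particular, every four-dimensional subspace of $S_0$ contains a pure spinor. We call $K$ \emph{parabolic} if it lies in a $G$-translate of $S_1\oplus S_0$.

\begin{lemma}\label{lem:HM}
Let $K$ be admissible, and let $K\subset S_{\ge0}(\lambda)$ with $\lambda\ne0$. Then $\lambda$ is conjugate to a positive multiple of $\lambda_0$.
\end{lemma}

\begin{proof}
We may assume that $\lambda_1\ge\dots\ge\lambda_4\ge|\lambda_5|$, so that $S_{\ge0}(\lambda)$ is Borel-invariant. Let $j$ be its lowest $\rho$-weight, and let $r$ be the number of rows of \eqref{eq:pairs} that it contains entirely. Its projectivization has dimension at most $5-j+r$. It contains a Schubert variety of $\Sigma$ of dimension $5-j$, which is disjoint from $\PP(K)$. Hence $r\ge4$.

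The two weights in row $-2$ add up to $-\varepsilon_1$, which is negative on $\lambda$. So this row is not contained in $S_{\ge0}(\lambda)$, and row $-1$ is. The weights in row $-1$ add up to $-\varepsilon_3$, whence $\lambda_3=\lambda_4=\lambda_5=0$. Their values on $\lambda$ are then $\pm\frac12(\lambda_1-\lambda_2)$, so $\lambda_1=\lambda_2$.
\end{proof}

\begin{lemma}\label{lem:parabolic}
The $G$-orbits of admissible parabolic subspaces correspond bijectively to effective divisors $Z$ of degree $4$ on $\PP^1$, up to projective equivalence. If $Z$ has at least three distinct points, then $H_K\cong\Ga$. For multiplicities $(2,2)$, $(3,1)$, $(4)$, the group $H_K$ is $\Ga\times\Gm$, $\BB_7$, $\BB_{1,7}$, respectively.
\end{lemma}

\begin{proof}
First, $K$ determines $P$. Indeed, two parabolic subgroups share a maximal torus. So otherwise $K\subset S_{\ge0}(\lambda)\cap S_{\ge0}(\lambda')$ for distinct coroots $\lambda,\lambda'$ of one torus. If $\lambda'=-\lambda$, then $K$ lies in a translate of $S_0$ and is not admissible. If not, then $2\lambda+\lambda'$ is not proportional to a coroot, contrary to Lemma~\ref{lem:HM}.

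Thus we must classify admissible $K\subset S_1\oplus S_0$ under $P$. Such a $K$ is the graph of a map $\varphi\colon\overline K\to S_1$ with $\overline K\subset S_0$. The expression $\varphi(d\otimes w)(w)$ is a nowhere vanishing section of an ample line bundle on $\PP(\overline K)\cap(\PP(D)\times\PP(W))$, so this intersection is finite. In a suitable basis of $D$ we can therefore write
$$
\overline K=\{d_0\otimes w+d_1\otimes Bw\ :\ w\in W\},
$$
where $B$ has one Jordan block for each eigenvalue. Its characteristic polynomial defines a divisor $Z\subset\PP(D)$, independent of the basis. The map $\varphi$ becomes a bilinear form on $W$. Admissibility means that $\varphi(w,w)\ne0$ for each eigenvector $w$ of $B$.

The unipotent radical of $P$ adds to $\varphi$ the forms $\beta_0(w,w')+\beta_1(Bw,w')$, where $\beta_0,\beta_1$ are arbitrary skew forms. If such a sum vanishes, then the cyclic operator $B$ is self-adjoint for $\beta_1$, which forces $\beta_1=0$. So these forms fill a space of dimension $12$. Put $R=\Bbbk[B]$. As $W^*$ is free of rank $1$ over $R$, this space lies in the kernel of
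$$
W^*\otimes W^*\to W^*\otimes_RW^*\cong R,
$$
and hence equals it. Admissibility says that the image of $\varphi$ is a unit. The centralizer $R^\times$ of $B$ multiplies this image by squares, and every unit of $R$ is a square. Scalars in $\GL(W)$ only rescale $\varphi$, as does $\lambda_0$.

It follows that the admissible $K$ with given $Z$ form one orbit of the kernel of $P\to\PGL(D)$. The orbit has dimension $12+16=28$, and the kernel has dimension $29$. So the connected stabilizer in this kernel is the root subgroup $\exp(\Lambda^2D)\cong\Ga$, which acts trivially on $S_1\oplus S_0$. Moreover, $H_K$ maps onto the connected stabilizer of $Z$ in $\PGL(D)$. This settles the case of at least three points.

In the remaining cases $H_K$ is $\Ga\rtimes\Gm$ or $\Ga^2\rtimes\Gm$, and we need the weights. Conjugate the torus into the Levi subgroup. Choose a new basis $d_0,d_1$ of $D$, with weights $\alpha_0,\alpha_1$, such that $Z=a[d_0]+b[d_1]$ and $a\ge b$. If $0\ne d_0\otimes w\in\overline K$, then $\varphi(d_0\otimes w)(w)\ne0$ forces $w$ to have weight $\alpha_1/2$. The same holds with the indices exchanged. Following the Jordan chains, we find the weights of $W$:
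$$
\tfrac{\alpha_1}2+i(\alpha_1-\alpha_0)\quad(0\le i<a),\qquad
\tfrac{\alpha_0}2+i(\alpha_0-\alpha_1)\quad(0\le i<b).
$$
Their sum is zero, so $4(\alpha_0+\alpha_1)=7(a-b)(\alpha_0-\alpha_1)$.

For $a=2$ the torus acts trivially on $\Lambda^2D$. For $a=3$ and $a=4$, its weights on $V$ are proportional to $\pm\frac12(9,7,5,3,1)$ and $\pm(4,3,2,1,0)$. Both are primitive cocharacters of the adjoint group. They have $(\alpha_0,\alpha_1)=(\frac92,\frac52)$ and $(4,3)$, so the weight on $\Lambda^2D$ is $7$. For $a=4$ the second weight is $\alpha_0-\alpha_1=1$.
\end{proof}

For the other subspaces we use Kuznetsov's spinor quadratic line complex \cite{Ku}, \cite[\S3]{LM}. Put $F=\Bbbk^4$ and $M=\Hom(F,S)$. Let $\mathcal A$ be the $20$-dimensional space of traceless operators on $\Lambda^2F$ that are self-adjoint for the wedge pairing. It is identified with the space of quadratic forms on $\Gr(2,F)$. The complex gives a $G$-invariant, $\GL(F)$-equivariant quartic map $A\colon M\to\mathcal A$ with
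$$
\langle A(x)(a\wedge b),a\wedge b\rangle=\big(\gamma(xa),\gamma(xb)\big).
$$
The maximal isotropic subspaces $a\wedge F\subset\Lambda^2F$ are called $\alpha$-planes. If $A(x)$ preserves one, its characteristic polynomial is a square.

\begin{lemma}\label{lem:A}
The map $A$ has the following properties.
\begin{itemize}
\item[(i)] The induced morphism $M\git G\to\mathcal A$ is finite.
\item[(ii)] The operator $A(x)$ preserves no $\alpha$-plane if and only if $x$ is injective and $x(F)$ is admissible and not parabolic.
\item[(iii)] The image of $A$ is the hypersurface $4\tr A^4=(\tr A^2)^2$, cf.~\cite{LM}.
\end{itemize}
\end{lemma}

\begin{proof}
Put $K=x(F)$.

(i) By homogeneity it suffices to show that $A(x)=0$ implies that $x$ is unstable. The condition $A(x)=0$ means that the span $I$ of $\gamma(K)$ is isotropic. For a maximal isotropic $E\subset V$, the space $S$ is the even or the odd part of $\Lambda^\bullet E$, according to the family of $E$. Here $E$ acts by the wedge product. A rational cocharacter $\lambda$ has weight $\sum_{i\in J}\lambda_i-\frac12\sum_i\lambda_i$ on the monomial $e_J$. In particular, $(1,1,1,1,1)$ is positive on $\Lambda^3E\oplus\Lambda^5E$.

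If $I=0$, then $K$ lies in an affine tangent space of $\Sigma$. This has the form $\Lambda^3E\oplus\Lambda^5E$, so $x$ is unstable.

If $\dim I=5$ and $S=\Lambda^{\mathrm{odd}}I$, let $u(s)$ be the component of degree $1$ of $s\in K$. The identity $\gamma(s)\cdot s=0$ gives $\gamma(s)\wedge u(s)=0$. If $u\ne0$ on $K$, then $I\subset u(K)$, which is impossible by dimension. So again $K\subset\Lambda^3I\oplus\Lambda^5I$.

In all other cases we can choose $E\supset I\ne0$ with $S=\Lambda^{\mathrm{even}}E$. Write $s=z+\omega+\eta$ by degrees. The same identity gives $z\gamma(s)=0$, so $z=0$ on $K$. The $E^*$-component of $\gamma(s)$ is proportional to $z\eta-\frac12\omega\wedge\omega$, and it vanishes on $K$. Thus the bivectors $\omega$ are all decomposable. In a suitable basis they lie in $e_1\wedge E$ or in $\Lambda^2\langle e_1,e_2,e_3\rangle$. Then $(3,1,1,1,1)$ or $(1,1,1,0,0)$, respectively, is positive on $K$.

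(ii) The plane $a\wedge F$ is invariant if and only if $\gamma(xa)$ is orthogonal to $\gamma(K)$. This holds if $xa$ is zero or pure. If $K\subset S_1\oplus S_0$, then $A(x)=A(x_0)$, where $x_0=\lim_{t\to0}\lambda_0(t)x$ takes values in $S_0$. Some $x_0a$ with $a\ne0$ is zero or pure, so there is again an invariant $\alpha$-plane.

Conversely, let $v=\gamma(xa)\ne0$ be orthogonal to $\gamma(K)$. We may assume that $v$ has weight $\varepsilon_1$. According to the first sign, $S=S^+\oplus S^-$ splits into the half-spin representations of $\Spin_8$. We have $xa\in\ker v=S^+$. The quadratic form $(v,\gamma(s))$ is the pull-back of the invariant form on $S^-$. So the projection of $K$ to $S^-$ is isotropic of dimension at most $3$. The group $\Spin_8$ maps onto $\SO(S^-)$. Hence it moves this projection into the maximal isotropic subspace spanned by the weight vectors with second sign $+$. Then $K\subset S_1\oplus S_0$.

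(iii) Parabolic subspaces depend on at most $13+32<48$ parameters. So a general $x$ is stable, by Lemma~\ref{lem:HM} and the Hilbert--Mumford criterion. By (i), the image of $A$ is closed of dimension $64-45=19$. The invariants of $G\times\SL(F)$ on $M$ are freely generated in degrees $8,12,20,24$ \cite[\S9]{Vi}. Hence the invariants $\tr A^4$ and $(\tr A^2)^2$, of degree $16$, are linearly dependent.

To find the relation, split $W=W_0\oplus W_1$ into planes and take $K=d_0\otimes W_0\oplus d_1\otimes W_1\subset S_0$. Here $\gamma(K)$ spans the non-degenerate space $W_0\wedge W_1$, so $A\ne0$. The operator $A$ commutes with $\mathrm S(\GL(W_0)\times\GL(W_1))$. Being self-adjoint and traceless, it is diagonal with eigenvalues proportional to $(2,2,-1,-1,-1,-1)$. So the relation is $4\tr A^4=(\tr A^2)^2$. This quartic is irreducible on $\mathcal A$, since its factors are $\SO_6$-invariant and thus polynomials in $\tr A^2,\ldots,\tr A^6$.
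\end{proof}

\begin{lemma}\label{lem:stable}
Let $K=x(F)$ be admissible and not parabolic. Then $H_K$ is isomorphic to the connected stabilizer of the line $\Bbbk A(x)$ in $\PGL(F)\cong\PSO_6$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:HM}, the point $x$ is stable. So its stabilizer in $G$ is finite, and its orbit is a fiber of $M\to M\git G$. By Lemma~\ref{lem:A}(i), the connected stabilizer of $A(x)$ in $\GL(F)$ preserves this orbit. Therefore $H_K$ maps onto the group in the statement. As $A(x)\ne0$, the kernel is finite.

It remains to show that an element $h\in G$ of finite order acting on $K^*$ by a scalar $\zeta$ is central. The left hand side $\sum c_it^i$ of \eqref{eq:trace} is divisible by $(1-\zeta t)^4$. Hence $\sum c_i\zeta^{-i}p(i)=0$ for every polynomial $p$ of degree at most $3$. Take $p(i)=(i-3)(i-5)$ and $p(i)=(i-3)(i-4)(i-5)$. With $q=\zeta^2$ we get
$$
5(q^2-q^{-2})=v(q-q^{-1}),\qquad 10(q^2+q^{-2})=v(q+q^{-1}).
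$$
If $q^2\ne1$, elimination of $v$ gives $(q-q^{-1})^2=0$, a contradiction. So $q=\pm1$ and $v=\pm10$. Since $h$ has finite order, it acts on $V$ by $\pm1$, and is central.
\end{proof}

\begin{corollary}\label{cor:76}
Theorem~\ref{thm:main}\textup{(ii)} holds for $\MM_7^6$.
\end{corollary}

\begin{proof}
Parabolic subspaces are covered by Lemma~\ref{lem:parabolic}. By Lemmas~\ref{lem:A} and~\ref{lem:stable}, it remains to go through the operators $A\in\mathcal A$ with $4\tr A^4=(\tr A^2)^2$ that preserve no $\alpha$-plane.

Suppose that some eigenvalue has odd multiplicity. Then there is automatically no invariant $\alpha$-plane. Moreover, $A$ is not nilpotent, and its connected centralizer in $\SO_6$ does not contain $-1$. So $H_K$ is the product described in Lemma~\ref{lem:jordan}. The equation excludes the multiplicities $(5,1)$ and $(3,3)$. It is satisfied by the spectra
\begin{gather*}
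(1,1,-1,-1,2,-2),\qquad(3,3,3,-2,-2,-5),\\
(1,1,1,1,-2+6\sqrt{-1},-2-6\sqrt{-1}).
\end{gather*}
Taking all Jordan forms with these spectra, we obtain the non-trivial groups
$$
\Gm,\ \Gm^2,\ \Ga,\ \Ga\times\Gm,\ \PGL_2,\ \PGL_2\times\Gm,\ \BB_{1,-1},\ \SO_4.
$$
The remaining multiplicities $(3,1,1,1)$, $(2,1,1,1,1)$, $(1,\ldots,1)$ give nothing new. The trivial group occurs too, so a general $H_K$ is trivial.

Now suppose that all multiplicities are even. We claim that each eigenvalue has one Jordan block. If not, we construct invariant maximal isotropic subspaces in both families, one of which is an $\alpha$-plane. Passing to $L^\perp/L$, for invariant isotropic $L$, we can shorten any block by $2$, or remove two blocks of size $1$ with the same eigenvalue. This reduces us to a single eigenvalue with block sizes $(1,1)$ or $(2,2)$. In the first case both isotropic lines are invariant. In the second case, let $N$ be the nilpotent part, and let $w_1,w_2$ be corresponding generators of the two isometric blocks. Put $w=w_1+\sqrt{-1}\,w_2$. Then $\ker N$ and $\langle w,Nw\rangle$ are invariant isotropic planes meeting in a line, so they lie in different families.

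This proves the claim. The centralizer of $A$ is then finite, so the connected stabilizer of $\Bbbk A$ is trivial or $\Gm$.
\end{proof}

\appendix
\section{Table of groups}\label{sec:table}

The table lists all non-trivial groups $\Aut^0(X)$ for smooth Fano varieties of dimension $n\ge4$ and index at least $n-2$. An asterisk marks the families whose general member has a finite automorphism group. Letters refer to Theorem~\ref{thm:list}. The groups of the three-dimensional factors of products can be found in \cite{CPS}.

{\small
\renewcommand{\arraystretch}{1.3}
\begin{longtable}{|c|p{8.3cm}|c|}
\hline Family & $\Aut^0(X)$ & ref.\\ \hline\hline
$\PP^n$ & $\PGL_{n+1}$ & \\ \hline
$Q^n$ & $\PSO_{n+2}$ & \\ \hline
$\DD_5^4$ & $\Ga^4\rtimes\GL_2$ & \cite{PV}\\ \hline
$\DD_5^5$ & $\Ga^4\rtimes\mathrm{GSp}_4$ & \cite{PV}\\ \hline
$\DD_5^6$ & $\PGL_5$ & \\ \hline\hline
$\MM_7^5$\,* & $\Gm$, $\Ga$, $\PGL_2$ & \ref{lem:75}\\ \hline
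$\MM_7^6$\,* & $\Gm$, $\Ga$, $\Gm^2$, $\Ga\times\Gm$, $\BB_7$, $\BB_{1,-1}$, $\BB_{1,7}$, $\PGL_2$, $\PGL_2\times\Gm$, $\SO_4$ & \ref{cor:76}\\ \hline
$\MM_7^7$ & $\UU_0\cdot\SL_2^2$, $\UU_5\cdot\Gm^2$, $\UU_5\cdot\GL_2$, $\UU_7\cdot\GL_2$ & \cite{LM}\\ \hline
$\MM_7^8$ & $\UU_0\cdot(\mathrm G_2\times\SL_2)$, $\UU_{11}\cdot(\Gm\times\SL_2^2)$ & \ref{lem:7big}\\ \hline
$\MM_7^9$ & $\UU_8\cdot(\Gm\times\Spin_7)$ & \ref{lem:7big}\\ \hline
$\MM_7^{10}$ & $\PSO_{10}$ & \\ \hline\hline
$\MM_8^4$\,* & $\Gm$ & \ref{lem:84}\\ \hline
$\MM_8^5$ & $\Gm$, $\Ga$, $\PGL_2$ & \ref{lem:85}\\ \hline
$\MM_8^6$ & $\SL_2^3/\pm1$ & \ref{lem:bundle}\\ \hline
$\MM_8^7$ & $\PSp_6$ & \S\ref{sec:8}\\ \hline
$\MM_8^8$ & $\PGL_6$ & \\ \hline\hline
$\MM_9^4$\,* & $\Gm$, $\Ga$, $\PGL_2$ & \ref{lem:94}\\ \hline
$\MM_9^5$ & $\SL_3$ & \S\ref{sec:9}\\ \hline
$\MM_9^6$ & $\PSp_6$ & \\ \hline\hline
$\MM_{10}^4$ & $\Gm^2$, $\Ga\times\Gm$, $\GL_2$ & \cite{PZ}\\ \hline
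$\MM_{10}^5$ & $\mathrm G_2$ & \\ \hline\hline
$X_1\times X_2$ & $\Aut^0(X_1)\times\Aut^0(X_2)$ & \S\ref{sec:easy}\\ \hline
(c) & $\PGL_2\times\Gm$ & \ref{lem:rank2}\\ \hline
(d) & $\Gm^3$ & \ref{lem:rank2}\\ \hline
(e) & $\PGL_2\times\PGL_2$ & \ref{lem:rank2}\\ \hline
(f) & the stabilizer in $\PSO_6$ of a line on $Q^4$ & \ref{lem:rank2}\\ \hline
(g) & $\SO_5$ & \ref{lem:rank2}\\ \hline
(h) & $\Ga^5\rtimes(\SO_5\times\Gm)$ & \ref{lem:rank2}\\ \hline
(i) & $\Ga^{10}\rtimes(\GL_4/\pm1)$ & \ref{lem:rank2}\\ \hline
(j) & $\PGL_4$ & \ref{lem:rank2}\\ \hline
(k) & the stabilizer in $\PGL_6$ of a line in $\PP^5$ & \ref{lem:rank2}\\ \hline
\end{longtable}
}

\end{document}
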